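\documentclass[a4paper,11pt]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{amssymb,mathtools,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Rea}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Nb}{\bar{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Brouwer's Laplacian inequality for labelled tokens\\ and for representations of the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

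\begin{abstract}
Place $k$ distinguishable tokens on distinct vertices of an $n$-vertex graph $G=(V,E)$, and let a move exchange the contents of the two ends of an edge. We prove that, for all sufficiently large $k$, the largest Laplacian eigenvalue of the resulting configuration graph is at most $|E|+\binom{k+1}{2}$. This bound is sharp. Its restriction to antisymmetric functions is Brouwer's inequality, recently proved by Kothari and Tudose.

More generally, we study the Laplacian $L_\mu(G)=\sum_{\{i,j\}\in E}(1-(i\,j))$ in the irreducible representation of $S_n$ indexed by a partition $\mu$. Let $b(\mu)=\sum_i(i-1)\mu_i$. Brouwer's inequality and the token graph inequality of Bakshi, Basu, Kothari, and Li both state that $\lambda_1(L_\mu(G))\le |E|+b(\mu)$, the first for hooks and the second for partitions with two rows. We show that for every $\mu$,
\[
\lambda_1(L_\mu(G))\le |E|+b(\mu)+200r^3(n-\mu_1),
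\]
where $r$ is the side of the Durfee square of $\mu$. The main term is attained for every $\mu$. We also show that an error linear in $n-\mu_1$ is unavoidable, already for three rows. Thus the two inequalities have a common extension up to a linear term, but the exact common extension is false.
\end{abstract}

{\small\textbf{\textit{Keywords:}} Laplacian, Brouwer's conjecture, token graph, interchange process, Specht module}

\section{Introduction}

We write $\lambda_1(M)\ge\lambda_2(M)\ge\cdots$ for the eigenvalues of a symmetric matrix $M$, and $L(G)$ for the Laplacian matrix of a graph $G=(V,E)$. Throughout, $V=[n]$. The \emph{token graph} $F_k(G)$ has the $k$-subsets of $V$ as vertices, two of them being adjacent when their symmetric difference lies in $E$.

In \cite{Lew}, Lew pointed out an analogy between two conjectures: that of Brouwer \cite{BH,HMT} on sums of Laplacian eigenvalues, and that of Apte, Parekh, and Sud \cite{APS} on token graphs. He proved weak forms of both by a single method, obtaining
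\[
\sum_{i=1}^k\lambda_i(L(G))\le |E|+\binom k2+(4k-2)\sqrt k
\qquad\text{and}\qquad
\lambda_1(L(F_k(G)))\le |E|+4k-2.
\]
Both conjectures have since been settled, by unrelated arguments.

\begin{theorem}[Kothari, Tudose \cite{KT}]\label{thm:KT}
For every graph $G$ and $1\le k\le n$, $\sum_{i=1}^k\lambda_i(L(G))\le |E|+\binom{k+1}{2}$.
\end{theorem}

\begin{theorem}[Bakshi, Basu, Kothari, Li \cite{BBKL}]\label{thm:BBKL}
For every graph $G$ and $1\le k\le n$, $\lambda_1(L(F_k(G)))\le |E|+k$.
\end{theorem}

Subsequent work on Theorem \ref{thm:KT} treats its equality cases \cite{CCYZ}, refinements by matching and covering numbers \cite{LY}, the signless Laplacian \cite{YZ}, and simplicial complexes \cite{ZSF}. Here we return to the analogy, and ask whether the two theorems are instances of one inequality.

The \emph{labelled token graph} $\vec F_k(G)$ has as vertices the placements of $k$ distinguishable tokens on distinct vertices of $G$. Two placements are adjacent if one is obtained from the other by exchanging the contents of the two ends of an edge. Up to sign, its Laplacian is the generator of the $k$-particle interchange process, whose spectral gap was determined by Caputo, Liggett, and Richthammer \cite{CLR}. On functions that are symmetric in the labels, this Laplacian is $L(F_k(G))$. On antisymmetric functions it is the additive compound $L(G)^{[k]}$, whose largest eigenvalue is $\sum_{i\le k}\lambda_i(L(G))$. Our first result is that, for large $k$, Brouwer's bound holds on the whole space.

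\begin{theorem}\label{thm:labelled}
Let $G=(V,E)$ be a graph, and let $10^{14}\le k\le n$. Then,
\[
\lambda_1(L(\vec F_k(G)))\le |E|+\binom{k+1}{2}.
\]
\end{theorem}

Equality holds for $K_{k+1}$ with any number of isolated vertices added. We expect the theorem to hold for all $k$, but we have not proved this. The proof uses Theorem \ref{thm:KT}, and is not a new proof of it.

The remaining results treat each symmetry type separately. For a partition $\mu$ of $n$, let $S^\mu$ be the corresponding irreducible representation of $S_n$. In any representation of $S_n$, let $P_{ij}$ be the action of the transposition $(i\,j)$, and let $H_G=\sum_{\{i,j\}\in E}P_{ij}$. Let $L_\mu(G)$ be the operator $|E|\cdot I-H_G$ on $S^\mu$, and define
\[
\eps_\mu(G)=\lambda_1(L_\mu(G))-|E|,\qquad b(\mu)=\sum_i(i-1)\mu_i=\sum_j\binom{\mu'_j}{2},
\]
where $\mu'$ is the conjugate partition. The operators $L_\mu(G)$, for $\mu$ with at most $d$ rows, are also the blocks of the Quantum Max-$d$-Cut Hamiltonian, up to scaling \cite{CJKKW,KSV}. If $G$ is a disjoint union of cliques of sizes $\mu'_1,\mu'_2,\ldots$, then a polytabloid shows that $\eps_\mu(G)\ge b(\mu)$. Theorems \ref{thm:KT} and \ref{thm:BBKL} amount to the reverse inequality
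\begin{equation}\label{eq:naive}
\eps_\mu(G)\le b(\mu)\qquad\text{for every graph } G,
\end{equation}
for $\mu=(n-k,1^k)$ and for $\mu=(n-k,k)$, respectively. We prove an approximate form of \eqref{eq:naive} for all partitions. The \emph{Durfee size} of $\mu$ is the largest $r$ with $\mu_r\ge r$.

\begin{theorem}\label{thm:general}
Let $\mu$ be a partition of $n$ with $\ell$ rows and Durfee size $r$, and let $k=n-\mu_1$. Then, for every $n$-vertex graph $G$,
\[
\eps_\mu(G)\le b(\mu)+\min\left\{200r^3k,\ 17k\sqrt{r\ell}\right\}.
\]
\end{theorem}

For $k\ge1$ we have $r(r-1)\le k$ and $\ell\le k+1$, so $r\le 2\sqrt k$ and $\ell\le 2k$. This gives the following consequence.

\begin{corollary}\label{cor:general}
For every partition $\mu$ of $n$, with $k=n-\mu_1$,
\[
b(\mu)\le \max_G\eps_\mu(G)\le b(\mu)+34k^{7/4}.
\]
\end{corollary}

Theorem \ref{thm:general} does not depend on Theorems \ref{thm:KT} and \ref{thm:BBKL}. Hooks and partitions with two rows have $r\le2$, so it contains both of the bounds from \cite{Lew} displayed above, up to constants, with the error $k^{3/2}$ improved to $O(k)$. Although a linear error can be removed for those two families, it cannot be removed in general.

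\begin{theorem}\label{thm:counter}
Let $M\ge2$ be an integer. For every sufficiently large $N$, there are a bipartite graph $G$ on $n=(16M^2+4M+1)N$ vertices and a partition $\mu=(\mu_1,\mu_2,\mu_3)$ of $n$ such that
\[
\eps_\mu(G)\ge \mu_2+M\mu_3+N/4.
\]
In particular, taking $M=2$, there are arbitrarily large graphs $G$ and partitions $\mu$ with three rows such that $\eps_\mu(G)\ge b(\mu)+n/292$.
\end{theorem}

So \eqref{eq:naive} is false, and the order of the error in Theorem \ref{thm:general} is optimal for partitions of bounded Durfee size. Close to the two exact cases, the error is smaller.

\begin{theorem}\label{thm:near}
Let $\mu$ be a partition of $n$, and let $k=n-\mu_1$. Let $\nu$ be either the hook formed by the first row and the first column of $\mu$, or the partition $(\mu_1,\mu_2)$. Let $t=n-|\nu|$. Then, for every $n$-vertex graph $G$,
\[
\eps_\mu(G)\le b(\nu)+88t\sqrt k+13t^2.
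\]
\end{theorem}

We have made no effort to optimize constants. Two ideas come from \cite{Lew}: separating off the interaction between pairs of tokens, and splitting the graph into stars along a small cover. The bound for a single star by Jucys--Murphy elements is standard (see \cite{OV,KSV}). Our main tools are an inequality for the transfer of tokens along a star (Lemma \ref{lem:star}), and a stability estimate (Proposition \ref{prop:stable}), whose second step resembles Lov\'asz's proof that $\vartheta(G)\vartheta(\bar G)\ge n$ \cite{Lov}. The counterexample uses the spin-wave method of Holstein and Primakoff \cite{HP} and Anderson \cite{And}.

Section \ref{sec:prelim} collects facts about representations of $S_n$. Section \ref{sec:star} contains the inequality for stars, and Section \ref{sec:general} the proof of Theorem \ref{thm:general}. Theorems \ref{thm:near} and \ref{thm:labelled} are proved in Section \ref{sec:labelled}, and Theorem \ref{thm:counter} in Section \ref{sec:counter}. Section \ref{sec:concluding} lists open problems.

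\section{Preliminaries}\label{sec:prelim}

All representations are real and orthogonal. We write $A\preceq B$ if $B-A$ is positive semi-definite, and identify a scalar with that multiple of the identity. When a unit vector $v$ is fixed, $\av{A}$ stands for $\av{v,Av}$. The set of non-edges of $G$ is $\bar E$. A \emph{cover} of $G$ is a set of vertices meeting every edge.

\subsection{Representations of the symmetric group}

Let $\ell(\mu)$ be the number of rows of $\mu$. The \emph{content} of the box in row $i$ and column $j$ is $j-i$, and $c(\mu)=b(\mu')-b(\mu)$ is the sum of all contents. For partitions $\alpha,\beta$, let $W(\alpha,\beta)$ be the representation of $S_{|\alpha|+|\beta|}$ induced from $S^\alpha\otimes S^\beta$. We use the following classical facts \cite{FH,OV}.

\begin{enumerate}
\item[(R1)] On $S^\mu$, $\sum_{i<j}P_{ij}=c(\mu)$. For fixed $i$, the eigenvalues of $\sum_{j\ne i}P_{ij}$ are the contents of the removable boxes of $\mu$. In particular, they are at least $1-\ell(\mu)$.
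\item[(R2)] The constituents of the restriction of $S^\mu$ to $S_m$ are the $S^\nu$ with $\nu\subseteq\mu$ and $|\nu|=m$. Also, $S^\mu\otimes\mathrm{sgn}\cong S^{\mu'}$.
\item[(R3)] Every constituent of $W(\alpha,\beta)$ has at most $\ell(\alpha)+\ell(\beta)$ rows. If the rows (or the columns) of $\mu$ are those of $\alpha$ together with those of $\beta$, then $S^\mu$ is a constituent.
\item[(R4)] The constituents of $(\Rea^p)^{\otimes n}$ are the $S^\mu$ with $\ell(\mu)\le p$. If $S^\mu$ occurs in the span of the basis tensors having $m_a$ factors equal to $e_a$ for each $a$, then $\sum_{a\ge j}m_a\ge\sum_{a\ge j}\mu_a$ for all $j$.
\item[(R5)] The constituents of the permutation representation on placements of $k$ labelled tokens are the $S^\mu$ with $\mu_1\ge n-k$. For $k\le n/2$, the permutation representation on $k$-subsets contains $S^{(n-k,k)}$.
\end{enumerate}

On the two permutation representations in (R5), the operator $|E|-H_G$ is $L(\vec F_k(G))$ and $L(F_k(G))$, respectively. On $W((n-k),(1^k))\cong\bigwedge^k\Rea^n$ it is $L(G)^{[k]}$, because on $\Rea^n$ each $I-P_{ij}$ has rank one. Hence, Theorems \ref{thm:KT} and \ref{thm:BBKL} give
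\begin{equation}\label{eq:known}
H_G\succeq-\binom{k+1}{2}\ \text{ on } \textstyle\bigwedge^k\Rea^n,\qquad\qquad H_G\succeq-k\ \text{ on } S^{(n-k,k)}.
\end{equation}

\subsection{Induced representations}

Let $|\alpha|+|\beta|=n$ and $f=|\beta|$. The space $W=W(\alpha,\beta)$ is an orthogonal sum of subspaces $W_\sigma$, indexed by the $f$-subsets $\sigma\subseteq V$, with $gW_\sigma=W_{g\sigma}$ for $g\in S_n$. We call the vertices of $\sigma$ \emph{marked}. On $W_\sigma$, permutations of the unmarked vertices act through $S^\alpha$, and permutations of the marked vertices act through $S^\beta$.

Let $N_i$ be the orthogonal projection onto $\bigoplus_{\sigma\ni i}W_\sigma$, and let $\Nb_i=I-N_i$. For $U\subseteq V$, put $N_U=\sum_{j\in U}N_j$ and $\Nb_U=\sum_{j\in U}\Nb_j$. Define symmetric operators by
\[
A_{ij}=\Nb_i\Nb_jP_{ij},\qquad B_{ij}=-N_iN_jP_{ij},\qquad P_{ij}=A_{ij}-B_{ij}+X_{ij}.
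\]
Thus $A_{ij}$ and $B_{ij}$ preserve every $W_\sigma$, while $X_{ij}$ moves a mark from one end of $\{i,j\}$ to the other.

Let $p,q\ge1$ satisfy $\ell(\alpha)\le p$ and $\beta_1\le q$. Tensoring with the sign representation turns $W(\alpha,\beta)$ into $W(\beta',\alpha')$. So every statement about these operators has a \emph{dual}, obtained by the substitution
\[
(N_i,\ \Nb_i,\ A_{ij},\ B_{ij},\ X_{ij},\ p,\ q)\ \longmapsto\ (\Nb_i,\ N_i,\ B_{ij},\ A_{ij},\ -X_{ij},\ q,\ p).
\]

\begin{lemma}\label{lem:basic}
The following hold on $W$.
\begin{enumerate}
\item[(a)] If $i\notin U$, then $\sum_{j\in U}A_{ij}\succeq-(p-1)\Nb_i$ and $\sum_{j\in U}B_{ij}\succeq-(q-1)N_i$.
\item[(b)] $\sum_{i<j}B_{ij}=-c(\beta)\le b(\beta)$.
\item[(c)] For $z\in\Rea^n$, $\ \sum_{i\ne j}z_iz_jA_{ij}+p\sum_iz_i^2\Nb_i\succeq\frac1p\left(\sum_iz_i\Nb_i\right)^2$. The dual inequality holds as well.
\item[(d)] For $T\subseteq V$, $\ \sum_{\{i,j\}\subseteq T}X_{ij}\succeq-pf$.
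\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from (R1), (R2), and duality. By (R4), we may embed $W$ in $(\Rea^{p}\oplus\Rea^f)^{\otimes n}$ so that $N_i$ projects the $i$-th factor onto $\Rea^f$. Let $E^{i}_{ab}$ be the matrix unit $e_ae_b^{\mathsf T}$ acting on the $i$-th factor, and let $E_{ab}(z)=\sum_iz_iE^i_{ab}$. The left side of (c) equals
\[
\sum_{a,b\le p}E_{ab}(z)^{\mathsf T}E_{ab}(z)\succeq\sum_{a\le p}E_{aa}(z)^2\succeq\frac1p\Big(\sum_{a\le p}E_{aa}(z)\Big)^2=\frac1p\Big(\sum_iz_i\Nb_i\Big)^2.
\]
For (d), let $z$ be the indicator vector of $T$. Then
\[
0\preceq\sum_{a\le p<b}E_{ab}(z)^{\mathsf T}E_{ab}(z)=\sum_{\{i,j\}\subseteq T}X_{ij}+pN_T,
\]
and $N_T\preceq f$ on $W$.
\end{proof}

If $\alpha$ has a single row, then $A_{ij}=\Nb_i\Nb_j$, and therefore
\begin{equation}\label{eq:light}
P_{ij}\succeq 2\Nb_i\Nb_j-I\succeq I-2N_i-2N_j.
\end{equation}

\begin{lemma}\label{lem:cover}
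Let $\mu$ be a partition of $n$, and let $k=n-\mu_1$. Every graph $G$ has a spanning subgraph $G'$ that has a cover of size at most $4k$ and satisfies $\eps_\mu(G)\le\eps_\mu(G')$.
\end{lemma}

\begin{proof}
By (R3), $S^\mu\subseteq W((\mu_1),(\mu_2,\mu_3,\ldots))$. Let $v\in S^\mu$ be a unit vector with $-\av{H_G}=\eps_\mu(G)$, and let $Z=\{i:\av{N_i}>1/4\}$. Since $\sum_i\av{N_i}=k$, we have $|Z|\le4k$. By \eqref{eq:light}, deleting the edges disjoint from $Z$ does not decrease $-\av{H_G}$.
\end{proof}

\section{An inequality for stars}\label{sec:star}

We keep the notation $W,p,q,f$, and put $\kappa=p+q-1$. Applying (R1) directly to a star would give a bound in terms of the number of rows of $\beta$ alone. To make use of the bound $q$ on its number of columns, we first complete $\beta$ to a rectangle.

\begin{lemma}\label{lem:star}
Let $U\subseteq V$, $i\notin U$, and $s>0$. Let $\Lambda$ be either $N_U$ or $\ell(\beta)I$. Then, on $W$,
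\[
\pm\sum_{j\in U}X_{ij}\ \preceq\ s\Big(\sum_{j\in U}A_{ij}+(p-1)\Nb_i+\Lambda\Nb_i\Big)+\frac{\kappa}{s}N_i.
\]
\end{lemma}

\begin{proof}
Let $U^+=U\cup\{i\}$. Fix the set of marked vertices outside $U^+$, and apply (R2). We find that, as a representation of the symmetric group of $U^+$, $W$ is an orthogonal sum of representations $W(\alpha_0,\beta_0)$ with $\alpha_0\subseteq\alpha$ and $\beta_0\subseteq\beta$, compatibly with the projections $N_j$ for $j\in U^+$. It suffices to treat one summand. If $\beta_0$ is empty, the left side vanishes, and Lemma \ref{lem:basic}(a) applies. Otherwise, let $L=\ell(\beta_0)$. Since $L\le\min\{|\beta_0|,\ell(\beta)\}$, we have $L\Nb_i\preceq\Lambda\Nb_i$ on this summand.

The rectangle $R=(q^L)$ contains $\beta_0$. Add a set $U'$ of $qL-|\beta_0|$ new vertices, and consider $W(\alpha_0,R)$ on the vertex set $U^+\cup U'$. By (R3) and (R1),
\begin{equation}\label{eq:padded}
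\sum_{j\in U\cup U'}(A_{ij}-B_{ij}+X_{ij})+p+L-1\succeq0.
\end{equation}
The only removable box of $R$ has content $q-L$, so $-\sum_{j\in U\cup U'}B_{ij}=(q-L)N_i$.

Now consider the subspace on which all vertices of $U'$ are marked. By (R2), it contains a copy of $W(\alpha_0,\beta_0)$, compatibly with the projections $N_j$ for $j\in U^+$. For $j\in U'$, the quadratic forms of $A_{ij}$ and $X_{ij}$ vanish on this subspace. Hence, \eqref{eq:padded} gives, on $W(\alpha_0,\beta_0)$,
\[
\sum_{j\in U}A_{ij}+(p+L-1)\Nb_i+\kappa N_i+\sum_{j\in U}X_{ij}\succeq0.
\]
Multiply on both sides by $s^{1/2}\Nb_i\mp s^{-1/2}N_i$. This multiplies $A_{ij}$ and $\Nb_i$ by $s$, $N_i$ by $1/s$, and $X_{ij}$ by $\mp1$, which proves the claim.
\end{proof}

\begin{corollary}\label{cor:star}
Let $v\in W$ be a unit vector, let $i\notin U$, and let $s>0$. Then,
\begin{align}
\Big|\sum_{j\in U}\av{X_{ij}}\Big|&\le s\av{N_i}\Big(\sum_{j\in U}|\av{A_{ij}}|+p-1+\av{\Nb_iN_U}\Big)+\frac\kappa s,\label{eq:starA}\\
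\Big|\sum_{j\in U}\av{X_{ij}}\Big|&\le s\av{\Nb_i}\Big(\sum_{j\in U}|\av{B_{ij}}|+q-1+\av{N_i\Nb_U}\Big)+\frac\kappa s.\label{eq:starB}
\end{align}
\end{corollary}

\begin{proof}
If $\av{N_i}=0$, the left side of \eqref{eq:starA} vanishes. Otherwise, apply Lemma \ref{lem:star} with $s\av{N_i}$ in place of $s$. Inequality \eqref{eq:starB} is the dual of \eqref{eq:starA}.
\end{proof}

\section{Bounds in every representation}\label{sec:general}

The next proposition bounds $-\av{H_G}$, and retains a term that measures the distance from equality. We will need this term in Section \ref{sec:labelled}.

\begin{proposition}\label{prop:stable}
Let $G$ be a graph with a cover $Z$, let $v\in W$ be a unit vector, and let
\[
S=\sum_{\{i,j\}\in E}|\av{A_{ij}}|+\sum_{\{i,j\}\in\bar E}|\av{B_{ij}}|.
\]
Then,
\[
-\av{H_G}\le b(\beta)-\frac S2+pq\kappa\,(30f+16|Z|).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the terms that preserve the marked set.} By Lemma \ref{lem:basic}(a), the negative values of $\av{A_{ij}}$ at a fixed vertex $i$ have sum at least $-(p-1)$. Summing over $i\in Z$ gives
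\[
\sum_E\av{A_{ij}}\ge\sum_E|\av{A_{ij}}|-2(p-1)|Z|.
\]
Likewise, the negative values of $\av{B_{ij}}$, over all pairs, have sum at least $-\frac12(q-1)\sum_i\av{N_i}=-\frac12(q-1)f$. By Lemma \ref{lem:basic}(b),
\[
\sum_E\av{B_{ij}}\le b(\beta)-\sum_{\bar E}\av{B_{ij}}\le b(\beta)-\sum_{\bar E}|\av{B_{ij}}|+(q-1)f.
\]
Therefore,
\begin{equation}\label{eq:step1}
-\av{H_G}\le b(\beta)-S+2(p-1)|Z|+(q-1)f-\sum_E\av{X_{ij}}.
\end{equation}

\emph{Step 2: the marked set is concentrated.} Let $\sigma$ be a random $f$-set, chosen with probability equal to the squared norm of the component of $v$ in $W_\sigma$. Let $\sigma'$ be an independent copy. Define $n\times n$ matrices $\mathbf A,\mathbf B$ with off-diagonal entries $\av{A_{ij}}$ and $\av{B_{ij}}$, and diagonal entries $p\av{\Nb_i}$ and $q\av{N_i}$, respectively. By Lemma \ref{lem:basic}(c),
\[
\mathbf A\succeq\frac1p\big(\av{\Nb_i\Nb_j}\big)_{i,j}\succeq0,\qquad \mathbf B\succeq\frac1q\big(\av{N_iN_j}\big)_{i,j}\succeq0.
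\]
Hence,
\[
\tr(\mathbf{AB})\ge\frac1{pq}\sum_{i,j}\Pr[i,j\notin\sigma']\Pr[i,j\in\sigma]=\frac1{pq}\,\Ex|\sigma\setminus\sigma'|^2.
\]
On the other hand, the off-diagonal entries of both matrices lie in $[-1,1]$, and every pair is an edge or a non-edge. So $\tr(\mathbf{AB})\le2S+pqf$. It follows that there is an $f$-set $T$ for which the random variable $D=|\sigma\setminus T|=|T\setminus\sigma|$ satisfies
\begin{equation}\label{eq:step2}
\Ex D^2\le 2pqS+p^2q^2f.
\end{equation}

\emph{Step 3: the terms that move a mark.} Let $\mathcal E_1$ be the set of edges with exactly one end in $T$, $\mathcal E_2$ the set of edges disjoint from $T$, and $\mathcal E_3$ the set of \emph{non-edges} inside $T$. By Lemma \ref{lem:basic}(d),
\begin{equation}\label{eq:three}
-\sum_E\av{X_{ij}}\le pf-\sum_{\mathcal E_1}\av{X_{ij}}-\sum_{\mathcal E_2}\av{X_{ij}}+\sum_{\mathcal E_3}\av{X_{ij}}.
\end{equation}
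Partition $\mathcal E_1$ and $\mathcal E_3$ into stars with centers in $T$, and $\mathcal E_2$ into stars with centers in $Z\setminus T$. Within each family we use one star per center $i$, and denote its set of leaves by $U_i$. There are at most $2f+|Z|$ stars in total. We apply \eqref{eq:starA} to the first two families and \eqref{eq:starB} to the third.

In the first two families $U_i\cap T=\emptyset$, and in the third $U_i\subseteq T$. So, for $\mathcal E_1$, $\mathcal E_2$, and $\mathcal E_3$ respectively,
\[
\sum_{i\in T}\av{N_i}\av{\Nb_iN_{U_i}}\le\Ex D^2,\qquad
\sum_{i\in Z\setminus T}\av{N_i}\av{\Nb_iN_{U_i}}\le(\Ex D)^2,\qquad
\sum_{i\in T}\av{\Nb_i}\av{N_i\Nb_{U_i}}\le(\Ex D)^2.
\]
Each summand of $S$ is used at most once. The terms containing $p-1$ and $q-1$ contribute at most $s(p-1)f$ and $s(q-1)f$. Thus, \eqref{eq:three} and \eqref{eq:step2} give
\[
-\sum_E\av{X_{ij}}\le pf+s\big(S+\kappa f+6pqS+3p^2q^2f\big)+\frac\kappa s(2f+|Z|).
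\]
Take $s=1/(14pq)$. Since $\kappa\le pq$, we obtain
\[
-\sum_E\av{X_{ij}}\le\frac S2+pf+pqf+14pq\kappa(2f+|Z|).
\]
Substituting this into \eqref{eq:step1} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Lemma \ref{lem:cover}, we may assume that $G$ has a cover $Z$ with $|Z|\le4k$. Let $\alpha$ consist of the first $r$ rows of $\mu$, and $\beta$ of the remaining rows. Then $S^\mu\subseteq W(\alpha,\beta)$ by (R3), and we may take $p=q=r$. Moreover, $f\le k$ and $b(\beta)\le b(\mu)$. Proposition \ref{prop:stable} gives
\[
\eps_\mu(G)\le b(\mu)+r^2(2r-1)\cdot94k\le b(\mu)+200r^3k.
\]

For the second bound, partition $E$ into stars with centers $i\in Z$ and leaf sets $U_i$. Apply Lemma \ref{lem:star} with $\Lambda=\ell(\beta)I$ and $s=\sqrt{r/\ell}\le1$. Together with Lemma \ref{lem:basic}(a), this gives
\[
-\sum_{j\in U_i}(A_{ij}+X_{ij})\preceq-(1-s)\Big(\sum_{j\in U_i}A_{ij}+(r-1)\Nb_i\Big)+r+s\ell+\frac{2r}{s}\preceq4\sqrt{r\ell}.
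\]
Summing Lemma \ref{lem:basic}(a) over all vertices gives $\sum_{\bar E}B_{ij}\succeq-(r-1)f/2$. So $\sum_EB_{ij}\preceq b(\beta)+rk/2$, by Lemma \ref{lem:basic}(b). Adding up, $-H_G\preceq b(\mu)+17k\sqrt{r\ell}$.
\end{proof}

\section{Labelled tokens}\label{sec:labelled}

We first combine Proposition \ref{prop:stable} with Brouwer's inequality. Let $\mathcal S_G$ be the diagonal operator on $\bigwedge^h\Rea^n$ whose entry at an $h$-set $\sigma$ is the number of edges disjoint from $\sigma$ plus the number of non-edges inside $\sigma$.

\begin{lemma}\label{lem:robust}
For every graph $G$, every $1\le h<n$, and every $0\le\theta\le1$, we have on $\bigwedge^h\Rea^n$
\[
H_G\succeq-\binom{h+1}{2}-160\,\theta h+\frac\theta2\mathcal S_G.
\]
\end{lemma}

\begin{proof}
The case $\theta=0$ is \eqref{eq:known}. As the claim is linear in $\theta$, it remains to treat $\theta=1$. We work in $W((n-h),(1^h))$, where $p=q=1$, $A_{ij}=\Nb_i\Nb_j$, and $B_{ij}=N_iN_j$. Let $v$ be a unit vector, and let $Z=\{i:\av{N_i}>1/8\}$, so that $|Z|\le8h$. Let $G'=(V,E')$ consist of the edges of $G$ that meet $Z$. Every non-edge of $G$ is a non-edge of $G'$, so Proposition \ref{prop:stable} gives
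\[
\av{H_{G'}}\ge-\binom h2-158h+\frac12\sum_{E'}\av{A_{ij}}+\frac12\sum_{\bar E}\av{B_{ij}}.
\]
By \eqref{eq:light}, each edge of $E\setminus E'$ satisfies $\av{P_{ij}}\ge\frac12\ge\frac12\av{A_{ij}}$. Adding these inequalities proves the claim.
\end{proof}

The term $\mathcal S_G$ will pay for the motion of additional tokens, through the following lemma.

\begin{lemma}\label{lem:one}
Let $\Gamma$ be a graph with $m$ edges. Let $M$ be a symmetric matrix with $|M_{xy}|\le1$ if $\{x,y\}$ is an edge of $\Gamma$, and $M_{xy}=0$ otherwise. Then, for $0<\eta\le1$,
\[
M\preceq\eta\diag(m-\deg(x))_x+\frac3\eta.
\]
\end{lemma}

\begin{proof}
Let $u$ be a vertex of maximum degree, and let $m'=m-\deg(u)$. Write $M=M'+M''$, where $M''$ consists of the row and the column of $u$. The Frobenius norm of $M'$ is at most $\sqrt{2m'}\le\frac\eta2m'+\frac1\eta$, and $m'\le m-\deg(x)$ for every $x$. Next, for every vector $y$,
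\[
y^{\mathsf T}M''y\le\frac2\eta y_u^2+\frac\eta2\deg(u)\sum_{x\ne u}y_x^2.
\]
For $x\ne u$ we have $\deg(u)\le m-\deg(x)+1$. So $M''\preceq\frac\eta2\diag(m-\deg(x))_x+\frac2\eta$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:near}]
If $t=0$, the claim follows from \eqref{eq:known}. Assume $t\ge1$. We will show that, for every $0<\theta\le1$,
\begin{equation}\label{eq:theta}
\eps_\mu(G)\le b(\nu)+\binom t2+160\,\theta k+\frac{12t^2}{\theta}.
\end{equation}
This suffices. Indeed, if $t\le4\sqrt k$, then for $\theta=t/(4\sqrt k)$ the last two terms sum to $88t\sqrt k$. Otherwise, for $\theta=1$ they sum to at most $40t\sqrt k+12t^2$.

\emph{Case 1: $\nu=(\mu_1,1^h)$.} Here $k=h+t$. Let $\bar\mu=(\mu_2,\mu_3,\ldots)$, and let $\gamma$ be obtained from $\bar\mu$ by deleting its first column, so that $|\gamma|=t$. Let $Y$ be the representation induced from $S^{(\mu_1)}\otimes S^{(1^h)}\otimes(S^{(1)})^{\otimes t}$. It has an orthonormal basis indexed by the placements of $h$ unlabelled and $t$ labelled tokens, the other vertices being empty. The group $S_n$ acts on this basis by signed permutations.

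According to the contents of the vertices $i$ and $j$, write $P_{ij}=P^0_{ij}+P^1_{ij}+P^2_{ij}+P^3_{ij}$, where the four parts correspond to
\begin{itemize}
\item[$P^0$:] no labelled token;
\item[$P^1$:] a labelled token and an empty vertex;
\item[$P^2$:] a labelled token and an unlabelled token;
\item[$P^3$:] two labelled tokens.
\end{itemize}
By (R3), $S^\mu\subseteq W((\mu_1),\bar\mu)$ and $S^{\bar\mu}\subseteq W((1^h),\gamma)$. By transitivity of induction, $Y$ contains a copy $Y_0$ of $S^\mu$ on which permutations of the occupied vertices act through $S^{\bar\mu}$, and permutations of the vertices holding labelled tokens act through $S^\gamma$. By (R1), we have on $Y_0$
\[
\sum_{i<j}P^2_{ij}=c(\bar\mu)-c((1^h))-c(\gamma)=t.
\]
Also $\sum_EP^3_{ij}\succeq-\binom t2$. So, for every unit vector in $Y_0$,
\begin{equation}\label{eq:four}
-\av{H_G}\le\binom t2-\sum_E\av{P^0_{ij}}-\sum_E\av{P^1_{ij}}+\sum_{\bar E}\av{P^2_{ij}}.
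\end{equation}

We bound the three sums on all of $Y$. Let $\mathcal S'$ be the diagonal operator counting edges between empty vertices, and $\mathcal S''$ the one counting non-edges between unlabelled tokens. Fix the positions of the labelled tokens, and apply Lemma \ref{lem:robust} to the graph induced on the other vertices. This gives
\[
-\sum_EP^0_{ij}\preceq\binom{h+1}{2}+160\,\theta k-\frac\theta2(\mathcal S'+\mathcal S'').
\]

Let $u$ be a labelled token, and fix the positions of all other tokens. The part of $-\sum_EP^1_{ij}$ that moves $u$ is then a signed adjacency matrix of the subgraph $\Gamma$ of $G$ induced on the remaining vertices. When $u$ is at $x$, the value of $\mathcal S'$ is $|E(\Gamma)|-\deg_\Gamma(x)$. By Lemma \ref{lem:one}, this part is $\preceq\eta\mathcal S'+3/\eta$.

Similarly, fix the set of empty vertices and the positions of the labelled tokens other than $u$. The part of $\sum_{\bar E}P^2_{ij}$ that moves $u$ is a signed adjacency matrix of the complement of $G$ on the remaining $h+1$ vertices. By Lemma \ref{lem:one}, it is $\preceq\eta\mathcal S''+3/\eta$. Summing over $u$, with $\eta=\theta/(2t)$, we obtain
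\[
-\sum_EP^1_{ij}+\sum_{\bar E}P^2_{ij}\preceq\frac\theta2(\mathcal S'+\mathcal S'')+\frac{12t^2}{\theta}.
\]
Since $b(\nu)=\binom{h+1}{2}$, inequality \eqref{eq:theta} now follows from \eqref{eq:four}.

\emph{Case 2: $\nu=(\mu_1,\mu_2)$.} By Lemma \ref{lem:cover}, we may assume that $G$ has a cover $Z$ with $|Z|\le4k$. By (R3), $S^\mu$ is contained in the representation induced from $S^\nu\otimes(S^{(1)})^{\otimes t}$, whose summands are indexed by the placements of $t$ labelled tokens. Write $H_G=A+\sum_uX^u+H'$. Here $A$ collects the terms involving no token, $X^u$ those involving only the token $u$, and $H'$ those involving two tokens. Then $H'\succeq-\binom t2$, and $A\succeq-\mu_2$ by \eqref{eq:known}.

Once the tokens other than $u$ are fixed, the remaining vertices carry $W(\nu,(1))$. Partition $E$ into stars with centers in $Z$. Apply Lemma \ref{lem:star} to each star whose center is not occupied by a fixed token, with $p=2$, $q=1$, and $\Lambda=I$. Summing gives
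\[
-X^u\preceq s(A+2|Z|)+\frac2s.
\]
With $s=\theta/t$, we obtain
\[
-H_G\preceq\binom t2-(1-\theta)A+2\theta|Z|+\frac{2t^2}\theta\preceq\binom t2+\mu_2+8\theta k+\frac{2t^2}{\theta}.
\]
Since $b(\nu)=\mu_2$, this implies \eqref{eq:theta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:labelled}]
By (R5), we must show that $\eps_\mu(G)\le\binom{k+1}{2}$ for every $\mu$ with $K:=n-\mu_1\le k$. If $K<10^{13}$, then Corollary \ref{cor:general} gives
\[
\eps_\mu(G)\le\binom{K+1}{2}+34K^{7/4}\le35K^2\le\binom{k+1}{2}.
\]
Assume $K\ge10^{13}$. Let $h=\ell(\mu)-1$ and $t=K-h$. We show that $\eps_\mu(G)\le\binom{K+1}{2}$.

If $t\le K/20$, then $88\sqrt K+13t\le0.95K\le h$. By Theorem \ref{thm:near},
\[
\eps_\mu(G)\le\binom{h+1}{2}+th\le\binom{K+1}{2}.
\]
Suppose that $t>K/20$. A column of $\mu$ with $h'\le h$ boxes below the first row contributes $\binom{h'+1}{2}\le h'(h+1)/2$ to $b(\mu)$. So
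\[
b(\mu)\le\frac{K(h+1)}{2}=\binom{K+1}{2}-\frac{Kt}{2}\le\binom{K+1}{2}-\frac{K^2}{40}.
\]
As $K\ge1360^4$, we have $34K^{7/4}\le K^2/40$, and Corollary \ref{cor:general} finishes the proof.
\end{proof}

\section{A counterexample with three rows}\label{sec:counter}

Let $\Gamma$ be a graph with a positive integer $w_x$ and a unit vector $\phi_x\in\Rea^3$ at each vertex $x$, such that $\phi_x\perp\phi_y$ for adjacent $x,y$. Let $G_N$ be the graph obtained by replacing each vertex $x$ with an independent set $V_x$ of size $w_xN$, and each edge with a complete bipartite graph.

Let $\mathcal X=\bigoplus_x\phi_x^\perp$, and let $\iota_x$ be the inclusion of the summand $\phi_x^\perp$. Orient the edges of $\Gamma$ arbitrarily. For $e=(x,y)$, define
\[
u_e^\pm=\sqrt{w_y}\,\iota_x(\phi_y)\pm\sqrt{w_x}\,\iota_y(\phi_x)\in\mathcal X.
\]
Let $C$ be the matrix with entries $C_{e,e'}=\av{u_e^+,u_{e'}^-}$, and let $\|C\|_*$ be the sum of its singular values. For a symmetric $3\times3$ matrix $F$, let $F^{\mathrm{tot}}$ be the sum of the copies of $F$ acting on the individual factors of $(\Rea^3)^{\otimes V(G_N)}$. The next lemma is the variational half of linear spin-wave theory \cite{HP,And}. We include its proof.

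\begin{lemma}\label{lem:spinwave}
On $(\Rea^3)^{\otimes V(G_N)}$, the smallest eigenvalue satisfies
\[
\limsup_{N\to\infty}\frac{\lambda_{\min}(H_{G_N}+F^{\mathrm{tot}})}{N}\le\frac12\|C\|_*-\frac12\sum_{(x,y)}(w_x+w_y)+\sum_xw_x\av{\phi_x,F\phi_x},
\]
where the first sum is over the edges of $\Gamma$.
\end{lemma}

\begin{proof}
We use test vectors in $\bigotimes_x\Sym^{w_xN}(\Rea^3)$. Let $a_x^*(\phi)$ and $a_x(\phi)$ be the creation and annihilation operators on the $x$-th symmetric algebra. For an orthonormal basis $(\chi_1,\chi_2,\chi_3)$ of $\Rea^3$, the commutation relations give
\[
\sum_{i\in V_x,\,j\in V_y}P_{ij}=T_e^*T_e-w_xN,\qquad\text{where}\quad T_e=\sum_{m=1}^3a_y^*(\chi_m)\,a_x(\chi_m)\quad\text{and}\quad e=(x,y).
\]
Let $\Psi$ be a unit vector of finite degree in the Fock space $\Sym(\mathcal X)=\bigotimes_x\Sym(\phi_x^\perp)$. For large $N$, it determines a unit vector $\Psi_N\in\bigotimes_x\Sym^{w_xN}(\Rea^3)$: in each occupation-number basis vector, put all missing particles of the $x$-th factor in the state $\phi_x$. Only boundedly many particles lie outside these states. Hence,
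\[
\frac1N\av{\Psi_N,F^{\mathrm{tot}}\Psi_N}\longrightarrow\sum_xw_x\av{\phi_x,F\phi_x}.
\]
Compute $T_e$ in a basis containing $\phi_x$ and $\phi_y$. On $\Psi_N$, the operators $a_x(\phi_x)$ and $a_y^*(\phi_y)$ multiply the coefficients by $\sqrt{w_xN+O(1)}$ and $\sqrt{w_yN+O(1)}$, respectively, while the third summand of $T_e\Psi_N$ stays bounded. So
\[
\frac1N\|T_e\Psi_N\|^2\longrightarrow\|Y_e\Psi\|^2,\qquad\text{where}\quad Y_e=\sqrt{w_y}\,a_x(\phi_y)+\sqrt{w_x}\,a_y^*(\phi_x).
\]

Identify the Fock space with $L^2(\mathcal X)$ by means of the Hermite functions, and denote the variable by $\xi$. Then $Y_e=(u_e^+\cdot\xi+u_e^-\cdot\nabla)/\sqrt2$. Since $\av{u_e^+,u_e^-}=w_y-w_x$, integration by parts gives
\[
\|Y_e\Psi\|^2-w_x=\frac12\|(u_e^+\cdot\xi)\Psi\|^2+\frac12\|u_e^-\cdot\nabla\Psi\|^2-\frac12(w_x+w_y).
\]
Finite sums of Hermite functions are dense in the Schwartz space. We may therefore let $\Psi$ approach the normalized Gaussian proportional to $\exp(-\xi^{\mathsf T}\Sigma^{-1}\xi/2)$, for any positive definite $\Sigma$. For this function, the sum over $e$ of the first two terms on the right is
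\[
\frac14\left(\tr(K_+\Sigma)+\tr(K_-\Sigma^{-1})\right),\qquad\text{where}\quad K_\pm=\sum_eu_e^\pm(u_e^\pm)^{\mathsf T}.
\]
If $K_+$ and $K_-$ are positive definite, choose $\Sigma$ with $\Sigma K_+\Sigma=K_-$. The expression then equals $\frac12\tr\big((K_+^{1/2}K_-K_+^{1/2})^{1/2}\big)$. In general, we come arbitrarily close to this value by making the same choice for $K_\pm+\delta I$ and letting $\delta\to0$. Finally, $K_+K_-$ and $CC^{\mathsf T}$ have the same non-zero eigenvalues, so the value is $\frac12\|C\|_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $d=4M$. Let $\Gamma$ be the tree with vertices $z,y_1,\ldots,y_d,x_1,\ldots,x_d$ and oriented edges $(x_i,y_i)$ and $(z,y_i)$, for $1\le i\le d$. Set
\[
w_{x_i}=d,\quad w_{y_i}=w_z=1,\qquad\phi_{x_i}=e_1,\quad\phi_{y_i}=e_2,\quad\phi_z=\sqrt{1-1/d}\;e_1+\sqrt{1/d}\;e_3.
\]
The graph $G_N$ is bipartite, and has $(d^2+d+1)N=(16M^2+4M+1)N$ vertices. List the edges $(x_i,y_i)$ first. Writing $J$ for the $d\times d$ all-ones matrix, we have
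\[
-C=\begin{pmatrix}(d-1)I&\sqrt{d-1}\,I\\ \sqrt{d-1}\,I&I-J\end{pmatrix}.
\]
Diagonalizing $J$ splits this matrix into $2\times2$ blocks. The eigenvalue $0$ of $J$ gives $d-1$ blocks with eigenvalues $d$ and $0$. The eigenvalue $d$ gives one block with eigenvalues $\pm\sqrt{d(d-1)}$. So
\[
\|C\|_*=d(d-1)+2\sqrt{d(d-1)},\qquad\text{while}\qquad\sum_{(x,y)}(w_x+w_y)=d^2+3d.
\]
Take $F=\diag(0,1,M)$. Then $\sum_xw_x\av{\phi_x,F\phi_x}=d+M/d=d+\frac14$. The right side in Lemma \ref{lem:spinwave} is therefore
\[
\sqrt{d(d-1)}-d+\frac14<-\frac14.
\]
Hence, for large $N$, the operator $H_{G_N}+F^{\mathrm{tot}}$ has an eigenvalue smaller than $-N/4$.

This operator preserves each isotypic component of $(\Rea^3)^{\otimes n}$, so the eigenvalue occurs in the component of some $S^\mu$ with $\ell(\mu)\le3$. On that component, $H_{G_N}\succeq-\eps_\mu(G_N)$. By (R4), every eigenvalue of $F^{\mathrm{tot}}$ on it has the form
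\[
(m_2+m_3)+(M-1)m_3\ge\mu_2+M\mu_3.
\]
Thus $\eps_\mu(G_N)\ge\mu_2+M\mu_3+N/4$, and $\mu_3>0$ by \eqref{eq:known}. For $M=2$ we have $\mu_2+2\mu_3=b(\mu)$ and $n=73N$, which gives the last assertion.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

For $k\le2$, the bound in Theorem \ref{thm:labelled} follows from (R5) and \eqref{eq:known}. Our proof does not cover the range $3\le k<10^{14}$.

\begin{conjecture}
For every graph $G=(V,E)$ and $1\le k\le n$, $\lambda_1(L(\vec F_k(G)))\le|E|+\binom{k+1}{2}$.
\end{conjecture}

By (R1) and (R2), $\eps_\mu(G)-b(\mu)=\eps_{\mu'}(\bar G)-b(\mu')$, where $\bar G$ is the complement of $G$. So \eqref{eq:naive} holds for partitions with two columns, as well as for hooks and for partitions with two rows. It also holds for rectangles with $\ell$ rows: summing the bound in (R1) over the stars at all vertices gives $\eps_\mu(G)\le n(\ell-1)/2=b(\mu)$. The partitions produced by Theorem \ref{thm:counter}, on the other hand, are large and not explicit.

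\begin{problem}
For which partitions $\mu$ does \eqref{eq:naive} hold?
\end{problem}

Theorem \ref{thm:general} shows that $\max_G\eps_\mu(G)=(1+o(1))b(\mu)$ whenever $b(\mu)/(r^3k)$ or $b(\mu)/k^{7/4}$ tends to infinity. Since $b(\mu)\ge k$, it also determines the order of magnitude of this maximum when $r$ is bounded. We do not know the correct dependence on $r$.

\begin{problem}
Is there an absolute constant $C$ such that $\eps_\mu(G)\le C\,b(\mu)$ for all $\mu$ and $G$? Can the error $200r^3k$ in Theorem \ref{thm:general} be replaced by $O(rk)$?
\end{problem}

\end{document}
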